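\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sol}{\mathcal{S}}
\SetKwProg{Procedure}{Procedure}{}{}
\SetKwFunction{Main}{Main}
\SetKwFunction{Enum}{Enum}
\SetKwFunction{Branch}{Branch}
\DontPrintSemicolon

\title{Linear-Delay Enumeration of Minimal Steiner Trees\\ by Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi, Kurita, and Wasa [PODS 2022] proved that the minimal Steiner trees of a graph with $n$ vertices and $m$ edges can be enumerated with $O(n+m)$ delay, using $O(n^2)$ space and $O(n(n+m))$ preprocessing time. Their proof combines a modified path enumeration algorithm, a bridge computation, and an output queue. We give a short proof whose only graph subroutine is depth-first search. Four searches either show that an instance has one solution or split it into two solvable instances, and every recursive call begins by printing a new tree. The proof also yields a stronger statement: $O(n+m)$ delay and $O(n+m)$ space hold together, with no preprocessing. The same bounds follow for minimal directed Steiner trees and minimal terminal Steiner trees.
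\end{abstract}

\section{Introduction}

Kimelfeld and Sagiv~\cite{KS} modeled the answers to a keyword query on a data graph as \emph{$K$-fragments}, the subtrees that connect a set $K$ of keywords and have no redundant part. A search system presents these answers one at a time, so the waiting time between two answers matters as much as the total running time.

In graph terms, we have an undirected graph $G=(V,E)$ and a nonempty set $W\subseteq V$ of \emph{terminals}. A \emph{minimal Steiner tree} of $(G,W)$ is an inclusion-wise minimal subgraph of $G$ in which all terminals are connected. These subgraphs are the $s$-$t$ paths when $W=\{s,t\}$ and the spanning trees when $W=V$.

\begin{definition}[\textsc{Steiner Tree Enumeration}]
On input $(G,W)$, output each minimal Steiner tree of $(G,W)$ exactly once.
\end{definition}

We write $n=|V|$ and $m=|E|$. The \emph{delay} of an algorithm is the longest time it runs without completing an output. This includes the time after the last output and, unless a preprocessing time is stated, the time before the first one. Space is measured in RAM words, each of which can hold the name of a vertex or an edge.

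\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
Algorithm & Time per solution & Preprocessing & Space\\ \hline
Kimelfeld and Sagiv~\cite{KS} & $O(nm)$ delay & none & $O(nm)$\\
Kobayashi et al.~\cite{KKW} & $O(n+m)$ amortized & none & $O(n+m)$\\
Kobayashi et al.~\cite{KKW} & $O(n+m)$ delay & $O(n(n+m))$ & $O(n^2)$\\ \hline
This paper & $O(n+m)$ delay & none & $O(n+m)$
\end{tabular}
\caption{Bounds for \textsc{Steiner Tree Enumeration} in terms of $n$ and $m$.}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} lists the earlier bounds. Kimelfeld and Sagiv obtained polynomial delay. The main theorem of Kobayashi, Kurita, and Wasa~\cite{KKW} consists of the second and third rows, and its proof has three layers. First, a partial tree is extended by all paths to a new terminal. These paths come from the algorithm of Read and Tarjan~\cite{RT}, modified so that nested copies of it fit in linear space. Second, a bridge computation selects a terminal with at least two such paths, which gives the amortized bound. Third, a variant of Uno's output queue~\cite{Uno03} stores $\Theta(n)$ trees and releases them at a steady rate. This last layer needs a charging argument to show that the queue never runs empty, and it causes both the preprocessing time and the quadratic space.

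\medskip
\noindent\textsf{\textbf{Our contribution:}} We prove the following theorem, which implies both parts of theirs, without any of the three layers.

\begin{theorem}\label{thm:main}
\textsc{Steiner Tree Enumeration} has a deterministic algorithm with $O(n+m)$ delay, $O(n+m)$ space, and no preprocessing.
\end{theorem}

We direct every tree away from a fixed terminal $r$. If a vertex $v\ne r$ lies in every solution, then the solutions are partitioned by the edge through which they enter $v$. Such an edge is forbidden by deleting it, and it is forced by deleting the other edges entering $v$. Hence every subproblem is the original problem on a subgraph, and no partial tree has to be maintained. To find a suitable $v$, we compare the lexicographically first and last paths between a terminal and the root. Two depth-first searches from $r$ find a terminal with more than one path, and two searches backward from that terminal find the vertex where its paths first diverge.

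Several ingredients are known. Including or excluding an edge is the classical way to enumerate spanning trees~\cite{RT,GM}, where every vertex lies in every solution. For that special case, Gawrychowski and Knapik~\cite{GK} achieve linear delay and linear space in directed graphs, and also constant amortized time when only differences between trees are printed. Producing one new solution at each binary split follows the algorithms for perfect matchings by Fukuda and Matsui~\cite{FM} and Uno~\cite{Uno97}. That depth-first search finds lexicographically first paths is also known~\cite{DK,BK}; we include a proof. Finally, we keep from~\cite{KKW} the plan of testing in linear time whether a subproblem has a second solution. Their test for directed graphs also starts from a depth-first search tree, and continues with reachability searches ordered by its postorder. What we add is the choice of the branching vertex through first and last paths, and a recursion that needs no buffer. No result from the literature is used in the proofs.

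\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges but no loops. A path repeats no vertex and is regarded as a sequence of edges. In a directed graph, paths follow the edge directions, and a \emph{tree rooted at $r$} has all its edges directed away from $r$. Thus exactly one of its edges enters each of its vertices other than $r$.

Fix a terminal set $W$ and a root $r\in W$. For a directed or undirected graph $H$, a \emph{solution} of $H$ is an inclusion-wise minimal subgraph containing an $r$-$w$ path for every $w\in W$. Let $\Sol(H)$ be the set of solutions. We call $H$ \emph{feasible} if $\Sol(H)\neq\emptyset$, that is, if every terminal is reachable from $r$. The solutions of an undirected graph are its minimal Steiner trees. Those of a directed graph are called \emph{minimal directed Steiner trees}.

\begin{proposition}\label{prop:char}
A subgraph $T$ is a solution if and only if it is a tree rooted at $r$ that contains $W$ and is the union of its $r$-$w$ paths over $w\in W$.
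\end{proposition}
\begin{proof}
In a solution, take a search tree from $r$ and keep only its paths to the terminals. By minimality, nothing is lost. Conversely, a rooted tree has only one path from $r$ to each terminal, so a proper subgraph of a tree as in the statement misses one of these paths.
\end{proof}

Replace each edge of an undirected graph $G$ by two opposite directed edges, and call the result $\vec G$. By Proposition~\ref{prop:char}, directing a tree away from $r$ is a bijection from $\Sol(G)$ to $\Sol(\vec G)$. It therefore suffices to treat a directed graph $D$. We again use $n$ and $m$ for its numbers of vertices and edges.

\section{Depth-first search revisited}\label{sec:dfs}

Order the outgoing edges of each vertex arbitrarily. Of two distinct $s$-$x$ paths, neither is a prefix of the other, so after their longest common prefix they leave the same vertex by different edges. The path that takes the earlier edge is the \emph{smaller} one. This lexicographic order is total, and we call its minimum and maximum the \emph{first} and the \emph{last} $s$-$x$ path.

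\begin{lemma}[see~\cite{DK,BK}]\label{lem:dfs}
The first paths from $s$ to the vertices reachable from $s$ form a tree rooted at $s$, and so do the last paths. Both trees can be computed in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Run a depth-first search from $s$ that scans outgoing edges in the given order. Let $P$ be the path to a vertex $x$ in the search tree, and suppose that $Q$ is a smaller $s$-$x$ path. After their longest common prefix $R$, the path $P$ takes an edge $e$ and $Q$ takes an earlier edge $f$.

Consider the moment just before $e$ is scanned. The stack holds exactly the vertices of $R$, the head of $f$ has been discovered, and $x$ has not. A discovered vertex outside the stack has had all its outgoing edges scanned, so its out-neighbors are discovered too. The part of $Q$ from the head of $f$ onward avoids $R$. By induction along this part, all its vertices are discovered, including $x$, a contradiction.

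Thus the search tree consists of the first paths. Scanning the edges in the opposite order gives the last paths.
\end{proof}

In particular, an $s$-$x$ path is unique exactly when the first and the last one coincide. When they differ, they show where the first choice occurs. We apply this observation from the terminal's end.

\begin{lemma}\label{lem:fork}
Given a vertex $w$ with at least two $r$-$w$ paths, we can find in $O(n+m)$ time a vertex $v\ne r$ such that all $r$-$w$ paths contain $v$ and two of them enter $v$ by different edges.
\end{lemma}
\begin{proof}
Reverse all edges, and order the outgoing edges of the reversed graph arbitrarily. In this graph, compute the first $w$-$r$ path $P$ and the last $w$-$r$ path $Q$ by Lemma~\ref{lem:dfs}. They are distinct, so their longest common prefix $R$ ends at a vertex $v\ne r$, which they leave by different edges. Every $w$-$r$ path starts with $R$: a path departing from $R$ by an earlier edge would be smaller than $P$, and one departing by a later edge would be larger than $Q$. Restoring the edge directions gives the claim.
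\end{proof}

\section{Enumerating minimal Steiner trees via edge deletion}\label{sec:enum}

Fix the order of the outgoing edges in the input graph, and let all subgraphs inherit it. For a feasible graph $D$, let $T(D)$ be the union of the first $r$-$w$ paths over $w\in W$. By Lemma~\ref{lem:dfs} and Proposition~\ref{prop:char}, $T(D)$ is a solution. We obtain it in $O(n+m)$ time from the search tree by discarding the vertices whose subtrees contain no terminal.

\subsection{Splitting an instance}

An edge $e$ of $T(D)$ is a \emph{branching edge} of $D$ if its head belongs to every solution of $D$ and $D-e$ is feasible.

\begin{lemma}\label{lem:branch}
Given a feasible graph $D$, in $O(n+m)$ time we can either find a branching edge or conclude that $\Sol(D)=\{T(D)\}$.
\end{lemma}
\begin{proof}
Compute $T(D)$ and the tree $L$ of last paths from $r$. If $T(D)\subseteq L$, then the first and last paths to each terminal coincide. Each terminal then has only one path from $r$, so $T(D)$ is the only solution.

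Otherwise, take an edge of $T(D)$ outside $L$, and walk down from its head in $T(D)$ to a terminal $w$. The first $r$-$w$ path uses this edge and the last one does not, so Lemma~\ref{lem:fork} applies to $w$ and gives a vertex $v\neq r$. Every solution contains an $r$-$w$ path and hence contains $v$. In particular, $T(D)$ has an edge $e$ entering $v$. Some $r$-$w$ path enters $v$ by another edge, so $v$ is reachable from $r$ in $D-e$. Every terminal is reachable from $r$ or from $v$ in $T(D)-e$. Hence $D-e$ is feasible, and $e$ is a branching edge.
\end{proof}

We write \Branch{$D$} for this procedure, which returns $\bot$ when it concludes that the solution is unique. For an edge $e$ with head $v$, let $D_e$ be the graph obtained from $D$ by deleting all edges entering $v$ except $e$.

\begin{lemma}\label{lem:split}
Let $e$ be a branching edge of $D$. Then $\Sol(D)$ is the disjoint union of the nonempty sets $\Sol(D_e)$ and $\Sol(D-e)$, and $T(D_e)=T(D)$.
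\end{lemma}
\begin{proof}
The solutions of a spanning subgraph of $D$ are the solutions of $D$ that it contains. Every solution of $D$ has exactly one edge entering the head of $e$. The solution lies in $D_e$ exactly when this edge is $e$, and in $D-e$ exactly when it is not. The graph $D-e$ is feasible by definition. Since $T(D)$ lies in $D_e$, the first paths to the terminals survive in $D_e$, and they remain first.
\end{proof}

In particular, both $D_e$ and $D-e$ have fewer edges than $D$.

\subsection{Linear delay in linear space}

Algorithm~\ref{alg:enum} applies this split recursively. When \Enum{$D,e$} is called, $T(D)=T(D_e)$ has already been output, and the call outputs the tree $T(D-e)$ of the other half. It then examines both halves \emph{before} it recurses into either. As a result, returning from a call never requires a graph search, which is what keeps the delay linear.

\begin{algorithm}[t]
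\caption{Enumerating the solutions of a directed graph $D$.}
\label{alg:enum}
\Procedure{\Main{$D$}}{
  \lIf{$D$ is not feasible}{\Return}
  Output $T(D)$\;
  $e\gets{}$\Branch{$D$}\;
  \lIf{$e\ne\bot$}{\Enum{$D,e$}}
}
\Procedure{\Enum{$D,e$}}{
  Output $T(D-e)$\label{line:out}\;
  $e_0\gets{}$\Branch{$D_e$} and $e_1\gets{}$\Branch{$D-e$}\label{line:look}\;
  \lIf{$e_0\ne\bot$\label{line:zero}}{\Enum{$D_e,e_0$}}
  \lIf{$e_1\ne\bot$\label{line:one}}{\Enum{$D-e,e_1$}}
}
\end{algorithm}

\begin{theorem}\label{thm:directed}
Algorithm~\ref{alg:enum} outputs each solution of $D$ exactly once, with $O(n+m)$ delay and $O(n+m)$ space.
\end{theorem}
\begin{proof}
For correctness, it suffices to show that \Enum{$D,e$}, with $e$ a branching edge, outputs exactly the members of $\Sol(D)\setminus\{T(D)\}$, once each. We use induction on the number of edges. Line~\ref{line:zero} outputs $\Sol(D_e)\setminus\{T(D_e)\}$: this holds by induction if $e_0\neq\bot$, and the set is empty otherwise. In the same way, Lines~\ref{line:out} and~\ref{line:one} together output $\Sol(D-e)$. Lemma~\ref{lem:split} completes the induction.

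For the space bound, we keep one copy of the input graph and mark its deleted edges. To pass from the current graph $D$ to $D_e$ or $D-e$, we mark the newly deleted edges and record them in a list, in $O(n+m)$ time. To come back, we unmark the edges in the list, in time proportional to its length. The lists of nested calls are nonempty and pairwise disjoint. Hence their total length is at most $m$, and the recursion depth is $O(m)$. Apart from its list, a suspended call keeps only $O(1)$ words, including $e$ and $e_1$. All searches reuse the same work area, so the space is $O(n+m)$.

For the delay, the first output (or termination, if the input is not feasible) occurs within $O(n+m)$ time. After any output, the algorithm does the following, in this order.
\begin{enumerate}
\item It runs \Branch at most twice.
\item It returns from zero or more nested calls.
\item It halts, or it enters a new call of \Enum and computes and outputs the tree on Line~\ref{line:out}.
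\end{enumerate}
Steps 1 and 3 take $O(n+m)$ time. Each return in Step 2 unmarks one list and does constant further work, because $e_1$ was already computed on Line~\ref{line:look}. These lists are nonempty and pairwise disjoint, so the whole of Step 2 takes $O(m)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r\in W$ and build $\vec G$, which has $2m$ edges, in $O(n+m)$ time. Apply Theorem~\ref{thm:directed} to $\vec G$, and drop the edge directions from each output.
\end{proof}

For simple graphs, our space bound is within the $O(n^2)$ bound of~\cite{KKW}. If parallel edges make $m$ much larger than $n^2$, that bound can only refer to working space beside a read-only input, and we recover it in this sense too. Tabulate the first and last input edge of each parallel class in $O(n^2+m)$ time, which is within the preprocessing time allowed in~\cite{KKW}. Run our algorithm on the underlying simple graph, and for each tree step through all choices of parallel edges as a mixed-radix counter. One step resets at most $n$ positions and advances one position by a scan of the input, so the delay remains $O(n+m)$.

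\section{Variants of minimal Steiner trees}\label{sec:variants}

Kobayashi et al.\ extend their main theorem to directed Steiner trees, terminal Steiner trees, and Steiner forests. Theorem~\ref{thm:directed} already covers the first variant, since declaring the root a terminal changes no solution. We do not treat Steiner forests, whose components have no common root. A \emph{minimal terminal Steiner tree} is a minimal Steiner tree in which every terminal is a leaf.

\begin{corollary}
The minimal terminal Steiner trees of $(G,W)$ can be enumerated with $O(n+m)$ delay, $O(n+m)$ space, and no preprocessing.
\end{corollary}
\begin{proof}
If $|W|\le 2$, no minimal Steiner tree has an internal terminal, and Theorem~\ref{thm:main} applies. Otherwise, fix $r\in W$. Each required tree has exactly one edge $f=\{r,x\}$ at $r$, and $x\notin W$. For such an edge $f$, obtain $H_f$ from $\vec G$ by deleting all edges that leave terminals, except the copy of $f$ leaving $r$. Under the bijection of Section~\ref{sec:prelim}, the solutions of $H_f$ are the required trees that contain $f$.

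The graph $H_f$ is feasible exactly when the component of $G-W$ containing $x$ is adjacent to every terminal. We find all such components in $O(n+m)$ total time by scanning the edges incident to each component and counting the distinct terminals met. We then build each feasible $H_f$ in turn and apply Theorem~\ref{thm:directed} to it. Every run outputs at least one tree, so the delay and space bounds are preserved.
\end{proof}

\end{document}
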